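\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\ord}{ord}

\title{Where polarized del Pezzo surfaces become unstable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$K$-stability, divisorial stability, cscK metric, del Pezzo surface.}

\begin{document}

\begin{abstract}
On a smooth del Pezzo surface $S$ of degree at most $5$, we prove that adding a positive multiple of $-K_S$ to a polarization preserves the existence of a constant scalar curvature K\"ahler metric. We then determine exactly when a test configuration of Cheltsov and Martinez-Garcia locates the boundary of the stable cone. On large parts of the ample cone this gives an explicit necessary and sufficient condition for existence, valid for every surface, including those of degrees $1$ and $2$.
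\end{abstract}

\sloppy
\maketitle

We work with projective varieties over the complex numbers.

\section{Introduction}

A polarized manifold with a constant scalar curvature K\"ahler (cscK) metric is $K$-polystable \cite{BDL}. In the other direction, Li \cite{Li} derived existence from a stronger condition, which Boucksom and Jonsson \cite{BJ2} recast as \emph{divisorial stability}. Neither result says which ample classes on a given variety are stable.

For toric del Pezzo surfaces the answer is known \cite{Do2,WZ}. So let $S$ be a smooth del Pezzo surface of degree $d=K_S^2\leqslant 5$, and let $L$ be an ample class on it. Classes near $-K_S$ contain cscK metrics \cite{Tian,LS}, and gluing provides more such classes near the boundary of the ample cone \cite{AP}. Explicit $K$-stable regions around $-K_S$ were found for $d\leqslant 2$ in \cite{Dervan,HW,CM1}. If $2(K_S\cdot L)^2<3dL^2$, existence is now known to be equivalent to $K$-polystability \cite{LW,ZZ}.

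On the unstable side, Cheltsov and Martinez-Garcia \cite{CM2} scale $L$ to the form $-K_S+bB+\sum a_iF_i$. Here $B$ is a conic, the $F_i$ are disjoint $(-1)$-curves, and $0\leqslant a_1\leqslant a_2\leqslant\cdots<1$. They say that $L$ is of $\PP^2$-type, $\mathbb{F}_1$-type or $\PP^1\times\PP^1$-type, according to the surface obtained by contracting the $F_i$. Their main theorem consists of four lists of sufficient conditions for instability, of which the first is the following.

\begin{theorem}[{\cite[Theorem 1.5 and Lemma A.1]{CM2}}]\label{theorem:CM}
If $L$ is of $\PP^2$-type and $a_2-a_1>\gamma_d$, then $(S,L)$ is $K$-unstable. Here $\gamma_1,\ldots,\gamma_5$ are algebraic numbers, approximately $0.87164$, $0.84682$, $0.80990$, $0.74872$, $0.62478$.
\end{theorem}

Our aim is to turn conditions of this kind into criteria. Put $r=9-d$. Choosing a birational morphism $S\to\PP^2$ that makes $h$ minimal, we can write $L$ in the \emph{reduced form}
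$$
L=hH-\sum_{i=1}^rm_iE_i,\qquad m_1\geqslant\cdots\geqslant m_r>0,\qquad h\geqslant m_1+m_2+m_3,
$$
where $H$ is the class of a line and $E_i$ is the exceptional curve over $p_i\in\PP^2$. For $\PP^2$-type we have $h=3$ and $m_i=1-a_i$. For the other two types we have $h=m_1+2$, $m_2=1-\varepsilon a_1$, and $m_{i+1}=1-a_i$ for $i\geqslant 2$. Here $(\varepsilon,m_1)=(1,1+b)$ for $\mathbb{F}_1$-type, and $(\varepsilon,m_1)=(-1,1+b+a_1)$ for $\PP^1\times\PP^1$-type.

For $0\leqslant s\leqslant m_4$, let
$$
L_s=(h-3s)H-\sum_{i=1}^r(m_i-s)_+E_i,
$$
where $x_+=\max\{x,0\}$. This is the positive part of $L+sK_S$. When it is big, we regard it as an ample class on the del Pezzo surface obtained by contracting the curves on which it has degree zero.

\begin{theorem}\label{theorem:flow}
Suppose that $d\leqslant 5$ and $0<s\leqslant m_4$. If $L_s$ is big and divisorially semistable, then $L$ is divisorially stable. In particular, the cone of divisorially stable classes is star-shaped about $-K_S$. If $L$ is rational and contains a cscK metric, then so does $L-sK_S$ for every rational $s\geqslant 0$.
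\end{theorem}

Thus stability is lost at most once along the path $L_s$. To say where, put $w=h-m_1$, $x_i=w-m_i$ and $\nu=-K_S\cdot L/L^2$, and define
\begin{align*}
\Theta(x)&=m_1x+x^2-\frac{\nu}{3}\Big(3m_1x^2+x^3-\sum_{i=2}^r(x-x_i)_+^3\Big),\\
\fD(L)&=3L^2\Theta(w)=3hwL^2+(K_S\cdot L)\Big(w^2(h+2m_1)-\sum_{i=2}^rm_i^3\Big).
\end{align*}
The function $2\Theta$ is the expression given in \cite{CM2} for the Donaldson--Futaki invariant of the flop slope test configuration of $E_1$, in which the flops occur at $x_2,\ldots,x_r$. We say that a class with $\fD=0$ is \emph{balanced} if
\begin{equation}\label{equation:balanced}
2\Theta(x_j)\leqslant\sum_{i=2}^r\Theta(x_i)\qquad\text{for } j=2,\ldots,r.
\end{equation}

\begin{theorem}\label{theorem:main}
Suppose that $d\leqslant 5$ and $L$ is an ample $\QQ$-divisor.
\begin{enumerate}
\item If $\fD(L)\leqslant 0$, then $(S,L)$ is not $K$-stable and $c_1(L)$ contains no cscK metric. If $\fD(L)<0$, then $(S,L)$ is $K$-unstable.
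\item If $m_1=m_3$ or $h=m_1+m_2+m_3$, then $c_1(L)$ contains a cscK metric.
\end{enumerate}
In all other cases the function $\fD(L_s)$ has a first zero $s_*\in(0,m_4)$, and the following hold.
\begin{enumerate}\setcounter{enumi}{2}
\item If $L_{s_*}$ is balanced, then $c_1(L)$ contains a cscK metric.
\item If $L_{s_*}$ is not balanced, then $L_s$ is $K$-unstable for all rational $s$ close to $s_*$.
\end{enumerate}
\end{theorem}

In the next two situations the class $L_{s_*}$ is always balanced, so the answer is complete.

\begin{corollary}\label{corollary:sharp}
Suppose that $d\leqslant 5$, $L$ is rational and $m_2=m_3$. Then $c_1(L)$ contains a cscK metric if and only if $(S,L)$ is $K$-stable, and this holds if and only if $\fD(L)>0$. In particular, for rational $a\in[0,1)$, the class $-K_S+a(E_2+\cdots+E_r)$ contains a cscK metric if and only if $a<\gamma_d$. So the constants in Theorem~\ref{theorem:CM} are optimal on every surface.
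\end{corollary}

\begin{corollary}\label{corollary:large-b}
Suppose that $d\leqslant 5$ and $L$ is rational, of $\mathbb{F}_1$-type or $\PP^1\times\PP^1$-type. Fix the numbers $a_i$. For $b\gg0$, the class $c_1(L)$ contains a cscK metric if and only if $\fD(L)>0$. In particular, for $b\gg0$ it contains one if
$$
\varepsilon(a_1^3+3a_1)+\sum_{i=2}^{8-d}(a_i^3+3a_i)<4(6-d),
$$
and it is $K$-unstable if the opposite strict inequality holds.
\end{corollary}

This is the sharp form of \cite[Theorem 1.2]{CM2}. For example, if $d=5$, $a_1=0$ and $a_2=a_3=a$, that theorem gives instability for $a>0.707\ldots$, whereas the threshold is the root $0.596\ldots$ of $a^3+3a=2$. Theorem~\ref{theorem:main}(2) covers all classes of $\PP^2$-type with $a_1=a_2=a_3$, and all classes of $\PP^1\times\PP^1$-type with $a_1=a_2$. For these, gluing gave existence when the remaining $a_i$ are close to $1$; see \cite[Section~1]{CM2}.

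We do not obtain a description of the whole cscK cone. In case (4) of Theorem~\ref{theorem:main}, stability is lost strictly before $s_*$, and we do not compute where. For this reason we make no optimality claim for the other three lists in \cite[Theorem~1.5]{CM2}.

The idea of moving a test configuration in the direction of its canonical class comes from Li and Xu \cite{LX}. We bound the second derivative of the volume in this direction, using a convexity argument that reduces first to one valuation and then to the extremal rays of the nef cone. To prove semistability when $\fD=0$, we pass to initial terms, in the spirit of \cite{Sz}, and compare with Donaldson's functional on a polygon \cite{Do1}.

Section~\ref{section:stability} recalls divisorial stability, and Section~\ref{section:line} studies the functions $\Theta$ and $\fD$. Theorem~\ref{theorem:flow} is proved in Section~\ref{section:flow}. Balanced classes are shown to be semistable in Section~\ref{section:wall}, and the remaining results follow in Section~\ref{section:proof}. Two elementary computations are left to Appendix~\ref{section:appendix}.

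\section{What is divisorial stability?}\label{section:stability}

The material of this section is taken from \cite{BJ1,BJ2,BJ3}. Let $X$ be a smooth surface and $L$ an ample real class, and put $\nu=-K_X\cdot L/L^2$. We omit pullbacks from the notation.

A \emph{datum} is a finite non-empty set of divisorial valuations $v_i$, together with real numbers $t_i$. Rational multiples are allowed, as is the trivial valuation. We write $A(v)$ for the log discrepancy. Choose a smooth model $Y\to X$ on which the non-trivial $v_i$ are centred on curves, and consider the effective $\RR$-divisors $N$ on $Y$ such that
\begin{equation}\label{equation:N}
L-N\ \text{is nef},\qquad v_i(N)\geqslant\lambda-t_i\ \text{ for all } i.
\end{equation}
They exist for $\lambda$ up to a threshold $\tau$. By Zariski decomposition there is a smallest one, $N_\lambda$. Let $D_\lambda$ be its support, and put $P_\lambda=L-N_\lambda$ and $\lambda_0=\min t_i$. Define
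\begin{align}
\sE&=\lambda_0+\frac{1}{L^2}\int_{\lambda_0}^\tau P_\lambda^2\,d\lambda,\nonumber\\
\beta&=\frac{2}{L^2}\int_{\lambda_0}^\tau\Big(\nu P_\lambda^2+(K_Y+D_\lambda)\cdot P_\lambda\Big)d\lambda.\label{equation:beta}
\end{align}
In \eqref{equation:beta} one may replace $D_\lambda$ by the union of the centres of the $v_i$ with $t_i<\lambda$, because the other components are orthogonal to $P_\lambda$. The number $\beta$ is the derivative of $\sE$ at $s=0$ along the path
\begin{equation}\label{equation:path}
s\longmapsto\big(L+sK_X,\ t_i+sA(v_i)\big).
\end{equation}
Concavity of $\sqrt{P_\lambda^2}$ gives $\sE-\lambda_0\geqslant\frac12(\tau-\sE)\geqslant0$. For a single valuation $v$ with $t=0$, we write $\sE(v)$, $\tau(v)$ and $\beta(v)$.

\begin{definition}
The class $L$ is \emph{divisorially semistable} if $\beta\geqslant 0$ for every datum. It is \emph{divisorially stable} if $\beta\geqslant\epsilon(\tau-\sE)$ for some $\epsilon>0$ and every datum.
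\end{definition}

A rational divisorially stable class is $K$-stable and contains a cscK metric \cite{Li,BJ2}. Conversely, a rational class containing a cscK metric is divisorially semistable \cite{BJ4}. The converse is needed only for the last sentence of Theorem~\ref{theorem:flow}.

We also use intersection theory on the Berkovich space $X^{\mathrm{an}}$. A \emph{pair} $(\theta,f)$ consists of a numerical class $\theta$ and a difference $f$ of continuous plurisubharmonic (psh) functions. A divisor on a compactified test configuration gives a pair with piecewise linear $f$, and every pair is a limit of such pairs, compatibly with the products below.

\begin{itemize}
\item Pairs have a symmetric trilinear product that extends the intersection number. Two pairs define a signed measure $\mathcal{A}\cdot\mathcal{B}$, whose mass is the product of their classes. One has $(0,f)\cdot\mathcal{A}\cdot\mathcal{B}=\int f\,d(\mathcal{A}\cdot\mathcal{B})$. The measure is positive if both pairs are psh.
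\item The Hodge inequality $(0,f)^2\cdot\mathcal{A}\leqslant 0$ holds if $\mathcal{A}$ is psh.
\item A datum determines the largest $L$-psh function $\varphi$ with $\varphi(v_i)\leqslant t_i$ for all $i$. It is continuous, it depends concavely and continuously on $(L,t)$, and
$$
\varphi(v')=\max_\lambda\big(\lambda-v'(N_\lambda)\big).
$$
Its minimum is $\lambda_0$, and its value at the trivial valuation is $\tau$.
\item The pair $\cP=(L,\varphi)$ satisfies $\cP^3=3L^2\sE$. The measure $\cP^2$ is carried by those $v_i$ for which $\varphi(v_i)=t_i$.
\end{itemize}

Call $v_i$ \emph{active} if it has positive mass for $\cP^2$. Discarding the other valuations changes neither $\varphi$ nor $\beta$. Call a pair $\cK=(K_X,f)$ \emph{canonical} if $f=A$ at every active valuation. For any such pair, the derivative along \eqref{equation:path} is
\begin{equation}\label{equation:derivative}
\frac{d}{ds}\cP^3=3\cK\cdot\cP^2,\qquad\text{so that}\qquad L^2\beta=\cK\cdot\cP^2+\tfrac23\nu\cP^3.
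\end{equation}

\section{The test configuration of a line}\label{section:line}

In this section $3\leqslant r\leqslant 8$, and sums over $i$ run from $2$ to $r$. Let $F=H-E_1$, let $L_{1i}$ be the $(-1)$-curve of class $F-E_i$, and let $q_i=E_1\cap L_{1i}$. The points $q_i$ are distinct. Put $\phi_{q_i}(x)=(x-x_i)_+$, and $\phi_q=0$ for every other point $q\in E_1$. Define
$$
g(x)=m_1+x-\sum_q\phi_q(x),\qquad 0\leqslant x\leqslant w.
$$
Then $L^2=2\int_0^wg$ and $-K_S\cdot L=g(0)+g(w)+2w$. Moreover,
$$
\Theta''=2-2\nu g,\qquad\Theta(0)=0,\qquad\Theta'(0)=g(0),\qquad\Theta'(w)=-g(w).
$$

\begin{lemma}\label{lemma:Zariski}
Let $L$ be nef and big, not necessarily in reduced form, and suppose that $g(w)\geqslant0$. Then $\tau(E_1)=w$, $\sE(E_1)=\int xg\big/\int g$, and
$$
\tfrac12L^2\beta(E_1)=\Theta(w)=wh+(K_S\cdot L)\big(w-\sE(E_1)\big).
$$
\end{lemma}

\begin{proof}
The class $P_x=L-xE_1-\sum(x-x_i)_+L_{1i}$ is represented by the effective divisor
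$$
(w-x)E_1+\sum\min\{m_i,w-x\}L_{1i}+g(w)F.
$$
It is non-negative on the components of this divisor, so it is nef. Hence it is the positive part of $L-xE_1$. Since $P_x\cdot E_1=g(x)$, the integrand in \eqref{equation:beta} is $\Theta'(x)$.
\end{proof}

The next lemma is proved in Appendix~\ref{section:appendix}.

\begin{lemma}\label{lemma:small}
Let $L$ be ample and reduced, with $\fD(L)\leqslant 0$. Scale it so that $\nu=\frac12$. Then
$$
w>2,\qquad h\geqslant\frac{16}{3},\qquad h-m_2>\frac{13}{4},\qquad\sum\Big(m_i-\frac{m_i^2}{2}+\frac{m_i^3}{12}\Big)\leqslant\frac85,
$$
and $g(w)>g(w-1)-2>0$.
\end{lemma}

Fix a general line in $\PP^2$. The homotheties with centre $p_1$ push $p_2,\ldots,p_r$ to distinct points of this line. This degenerates $S$ to a smooth surface $S_0$ with a $\mathbb{G}_m$-action, whose fixed curves are $E_1$ and the proper transform $Z$ of the line. If $g(w)>0$, then $L$ is positive on every invariant curve of $S_0$, because $L\cdot Z=g(w)$. So $L$ is ample on $S_0$. For rational $L$ we obtain a test configuration, whose Donaldson--Futaki invariant is a positive multiple of $\beta(E_1)$.

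\begin{lemma}\label{lemma:balanced}
Let $L$ be ample and reduced, with $\fD(L)=0$. Then $\Theta\geqslant0$ on $[0,w]$. If $m_2=m_3$, then $L$ is balanced.
\end{lemma}

\begin{proof}
The function $\Theta$ vanishes at both ends and is positive near them, by Lemma~\ref{lemma:small}. If it took a negative value, then $\Theta''$ would be positive somewhere between two local maxima of $\Theta$. This is impossible, since $\Theta''$ is convex.

Now let $m_2=m_3$, so that $x_2=x_3\geqslant w/2$. From $\Theta(w)=0$ we get $\nu(m_1+w/3)\geqslant h/w>1$. Hence $\Theta''(x_2)<0$, and the function $x\Theta'-\Theta$ takes at $x_2$ the negative value $x_2^2(1-\nu(m_1+2x_2/3))$. It is also negative at $w$. Its derivative $x\Theta''$ changes sign at most once on $[x_2,w]$, from negative to positive. So it is negative on this interval, and $\Theta(x)/x$ decreases there. Thus $\Theta(x_j)\leqslant2\Theta(x_2)=\Theta(x_2)+\Theta(x_3)$ for $j\geqslant4$, which gives \eqref{equation:balanced}.
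\end{proof}

\begin{lemma}\label{lemma:toric}
Let $r=3$, $m_1\geqslant m_2\geqslant m_3\geqslant0$ and $h\geqslant m_1+m_2+m_3$. Then $\fD(L)\leqslant0$, with equality if and only if $m_1=m_3$ or $h=m_1+m_2+m_3$. If equality holds and $m_3>0$, then $L$ is balanced.
\end{lemma}

\begin{proof}
Put $c_2=m_3h-m_1m_2$ and $c_3=m_2h-m_1m_3$. Expanding gives
$$
\fD(L)=-(h-m_1-m_2-m_3)\Big((m_1-m_2)(x_2^2+c_2)+(m_1-m_3)(x_3^2+c_3)\Big).
$$
As $c_3\geqslant0$ and $c_2+c_3\geqslant0$, the last factor is at least $(m_1-m_3)x_3^2$. This proves the first assertion. If $m_1=m_3$, then $x_2=x_3$. If $h=m_1+m_2+m_3$, then the reflection $x\mapsto w-x$ preserves $g$ and $\Theta$, and exchanges $x_2$ and $x_3$. In both cases $\Theta(x_2)=\Theta(x_3)$.
\end{proof}

For $q\in E_1$, consider the polygon and the functional
$$
\Delta_q=\big\{0\leqslant x\leqslant w,\ 0\leqslant y-\phi_q(x)\leqslant g(x)\big\},\qquad
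\cL_q(\psi)=2\nu\int_{\Delta_q}\psi-\int_{\partial\Delta_q}\psi.
$$
The boundary carries the lattice measure, which is $dy$ on the vertical sides and $dx$ on the others. We have $\cL_q(1)=0$ and $\cL_q(x)=\Theta(w)$. If $\Theta(w)=0$, two integrations by parts give
\begin{equation}\label{equation:Futaki}
\cL_q(y)=-\int_0^w\Theta\cdot\Big(\phi_q+\frac g2\Big)''=\frac12\sum\Theta(x_i)-\Theta(x_j)\qquad\text{for } q=q_j.
\end{equation}
For the other points $q$ the last term is absent. So $L$ is balanced exactly when $\cL_q(y)\geqslant0$ for all $q$.

\section{Moving in the canonical direction}\label{section:flow}

In this section $d\leqslant5$. Suppose that all valuations of a datum are active. They stay active for a short time along \eqref{equation:path}. Let $\cP_\epsilon$ be the pair at a small time $\epsilon>0$, and put
$$
\cK_\epsilon=\frac{\cP_\epsilon-\cP}{\epsilon}.
$$
This pair is canonical for both $\cP$ and $\cP_\epsilon$. By \eqref{equation:derivative}, the function $\Phi(s)=\cP_s^3$ satisfies
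\begin{equation}\label{equation:second}
\frac{\Phi'(\epsilon)-\Phi'(0)}{\epsilon}=3\cK_\epsilon^2\cdot(\cP+\cP_\epsilon).
\end{equation}
We therefore need an upper bound for $\cK^2\cdot\cP$.

Call a canonical pair $\cK$ \emph{negative} if the measure $\cK^2$ is non-positive away from the active valuations. The pair $\cK_\epsilon$ is negative, because there $\cK_\epsilon^2=-2\epsilon^{-2}\cP\cdot\cP_\epsilon$.

\begin{lemma}\label{lemma:reduction}
Let $U$ be an open set of ample classes, and let $0\leqslant c\leqslant d$. Suppose that
\begin{equation}\label{equation:key}
\cK^2\cdot\cP\leqslant(d-c)\sE+c\lambda_0
\end{equation}
whenever $L\in U$, the datum is one non-trivial valuation with $t=0$, and $\cK$ is negative. Then \eqref{equation:key} holds for all $L\in U$, all data and all canonical pairs.
\end{lemma}

\begin{proof}
We discard the inactive valuations and use induction on the number of the others. The measure $\cK_\epsilon\cdot(\cP+\cP_\epsilon)$ is carried by the active valuations, where $\cK-\cK_\epsilon$ vanishes. So the Hodge inequality gives
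$$
\cK^2\cdot(\cP+\cP_\epsilon)\leqslant\cK_\epsilon^2\cdot(\cP+\cP_\epsilon).
$$
Letting $\epsilon\to0$, we see that it is enough to treat negative pairs.

Suppose that there is one valuation. Adding a constant to $t$ changes both sides of \eqref{equation:key} equally, so we may take $t=0$. For the trivial valuation, \eqref{equation:key} is the Hodge inequality. Otherwise it is the hypothesis.

If there are several valuations, fix a negative $\cK$ and vary $t_1$ over the largest open interval on which all of them remain active. This interval is bounded. On its closure, $\varphi$ is affine in $t_1$ at the $v_i$ and concave in $t_1$ elsewhere. Hence
$$
\cK^2\cdot\cP=\cK^2\cdot(L,0)+\int\varphi\,d(\cK^2)
$$
is convex in $t_1$. The right-hand side of \eqref{equation:key} is concave, because $\sE$ and $\lambda_0$ are. At the two endpoints fewer valuations are active and $\cK$ is still canonical, so \eqref{equation:key} holds there by induction. It therefore holds on the whole interval.
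\end{proof}

Fix a non-trivial valuation $v$ and a pair $\cK=(K_S,f)$ with $f(v)=A(v)$. We recall some facts from \cite{FJ} about a valuation centred at a smooth point and normalized by $v(\mathfrak m)=1$. Let $\alpha$ be its skewness.
\begin{itemize}
\item On the surface that extracts only $v$, the exceptional divisor $G$ with $v(G)=1$ has $G^2=-1/\alpha$.
\item A smooth curve $C$ through the point has $1\leqslant v(C)\leqslant\alpha$.
\item One has $A(v)\geqslant1+\alpha$. If $1<v(C)<2$, then $A(v)\geqslant1+v(C)+2(\alpha-v(C))$, because the multiplicity is at least $2$ once $v$ has branched off from $C$.
\end{itemize}

Let $B$ be the class of a conic. If the centre of $v$ lies in a fibre $B_0\in|B|$, put $\tau_B=v(B_0)$ and $\varphi_B(v')=(\tau_B-v'(B_0))_+$. Otherwise put $\tau_B=0$ and $\varphi_B=0$. Let $\mathcal B=(B,\varphi_B)$.

\begin{lemma}\label{lemma:conic}
One has $\cK^2\cdot\mathcal B\leqslant(d-3)\tau_B$. If $B_0$ is smooth, then $\cK^2\cdot\mathcal B\leqslant(d-4)\tau_B$.
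\end{lemma}

\begin{proof}
By approximation, we may assume that $\cK$ and $\mathcal B$ are divisors on a smooth model of $S\times\PP^1$ on which $v$ appears. The statement is invariant under rescaling of $v$.

Suppose that $v$ is the order along a horizontal curve. Then $\mathcal B$ is represented by the proper transform of $C\times\PP^1$, where $C\in|B|$ is general. Let $q\in C$ be a point of the horizontal curve. This surface dominates the elementary transform $\mathbb F_1$ of $C\times\PP^1$ at $(q,0)$, and $\cK$ pushes forward to $K_{\mathbb F_1/\PP^1}$. Hence $\cK^2\cdot\mathcal B\leqslant K_{\mathbb F_1/\PP^1}^2=0$.

Otherwise, scale $v$ so that $\tau_B=1$. Then $\mathcal B$ is represented by the proper transform of the graph of the conic bundle $S\to\PP^1$, taken with a general coordinate vanishing on $B_0$. This surface is birational to $S$, and $\cK$ restricts to $K_S+\Gamma$, where $\Gamma$ lies over $B_0$ and $v(\Gamma)=A(v)$. We must bound $(K_S+\Gamma)^2$.

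Let $B_0$ be smooth, and write $\Gamma=aB_0+\Gamma'$ with $\Gamma'$ exceptional. If $v=\ord_{B_0}$, then $a=1$ and $(K_S+\Gamma)^2\leqslant d-4$. If the centre is a point, renormalize so that $v(\mathfrak m)=1$, and put $\mu=v(B_0)$. Then
$$
(K_S+\Gamma)^2\leqslant d-4a-\frac{(A(v)-a\mu)^2}{\alpha}\leqslant d-\frac{4A(v)}{\mu}+\frac{4\alpha}{\mu^2}\leqslant d-4,
$$
since $A(v)\geqslant1+\alpha\geqslant\mu+\alpha/\mu$. If $B_0$ is singular, contract one of its components and apply this bound on the resulting surface of degree $d+1$.
\end{proof}

Let $\varphi_H$ be the function attached to $v$ on $(\PP^2,H)$, and let $\cH=(H,\varphi_H)$. Let $\Lambda\subset\PP^2$ be a line for which $\mu=v(\Lambda)$ is largest. Put $e=v(\mathfrak m_p)$ if $v$ is centred at a point $p\in\PP^2$, and $e=0$ otherwise. Put $\mu_i=\mu$ if $p_i\notin\Lambda$, $\mu_i=0$ if $p_i=p$, and $\mu_i=e$ in the remaining case.

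\begin{lemma}\label{lemma:plane}
One has $\cK^2\cdot\cH\leqslant3\mu+3e-\sum_{i=1}^r\mu_i$.
\end{lemma}

\begin{proof}
In this proof $N_\lambda$, $\sE$, $\tau$ and $A$ are computed on $(\PP^2,H)$. The divisor $N_\lambda$ is piecewise linear in $\lambda$, and its support either misses the whole fibre over $p_i$ or contains it. So, for a large integer $M$, the function $\varphi_H$ is a constant $c_i$ on the set $\{v'(E_i)\geqslant M\}$. Testing with lines that avoid $p_i$ gives $c_i\geqslant\mu_i$.

Let $\mathcal E_i=(E_i,-\min\{v'(E_i),M\})$. This is the proper transform of $E_i\times\PP^1$ on the blow-up of the ideal $\mathcal I_{E_i}+(\varpi^M)$, where $\varpi$ is the coordinate on $\PP^1$. On any higher model, its pullback meets only components of the central fibre with $v'(E_i)\geqslant M$. Hence $\mathcal E_i\cdot\cH\cdot(\theta,f')=c_iE_i\cdot\theta$ for every pair $(\theta,f')$.

The pair $\cK_0=-3\cH+\sum\mathcal E_i+(0,A)$ has class $K_S$ and agrees with $\cK$ at $v$. The measure $\cK_0\cdot\cH=-3\cH^2$ is carried by $v$. By the Hodge inequality,
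$$
\cK^2\cdot\cH\leqslant\cK_0^2\cdot\cH=27\sE-6A-\sum c_i.
$$

It remains to show that $27\sE-6A\leqslant3\mu+3e$. For the order along a curve of degree $n$, the left-hand side is $9/n-6$, and the claim follows. So let $e=1$. On the surface that extracts $v$, let $\sigma$ be the nef threshold of $H-xG$. The Picard rank is two, so $\sigma\tau=\alpha$ and $3\sE=\sigma+\tau$. The irreducible curve $H-\mu G$ is either nef or negative, so $\mu\notin(\sigma,\tau)$. Thus $3\sE\leqslant\mu+\alpha/\mu$, and
$$
27\sE-6A\leqslant3\mu+3+\frac9\mu(\alpha-\mu)-6(A-1-\mu).
$$
If $\alpha=\mu$ or $\mu\geqslant2$, use $A-1-\mu\geqslant\alpha-\mu$. Otherwise $1<\mu<2$, and $A-1-\mu\geqslant2(\alpha-\mu)$.
\end{proof}

For a $(-1)$-curve $\ell$ and a class $\theta$, put $T_\ell(\theta)=-(K_S+2\ell)\cdot\theta$.

\begin{lemma}\label{lemma:one}
Suppose that $d\leqslant4$, or that $d=5$ and $T_\ell(L)<5\sE(\ell)$ for every $(-1)$-curve $\ell$. Then the hypothesis of Lemma~\ref{lemma:reduction} holds near $L$ with some $c>0$.
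\end{lemma}

\begin{proof}
Put $x_H=h-m_1-m_2-m_3$ and $m_{r+1}=0$. Then
\begin{multline*}
L=x_HH+(m_1-m_2)(H-E_1)+(m_2-m_3)(2H-E_1-E_2)\\
+\sum_{j=3}^r(m_j-m_{j+1})(3H-E_1-\cdots-E_j).
\end{multline*}
On a del Pezzo surface of degree at most $6$, the sum of all conic classes is invariant under the Weyl group, so it is a positive multiple of the anticanonical class. Thus $L=x_HH+\sum x_BB$, where $B$ runs over the conic classes of $S$ and all $x_B>0$. The $x_B$ stay bounded away from zero near $L$, so the constants below are locally uniform.

The $L$-psh function $x_H\varphi_H+\sum x_B\varphi_B$ vanishes at $v$. So it is at most $\varphi$, with equality at $v$. For negative $\cK$ we deduce
\begin{equation}\label{equation:split}
\cK^2\cdot\cP\leqslant x_H\cK^2\cdot\cH+\sum x_B\cK^2\cdot\mathcal B.
\end{equation}
We also have $\tau\geqslant x_H\mu+\sum x_B\tau_B$.

Put $\sigma=x_He$. For $\lambda\leqslant\sigma$ the divisor $N_\lambda$ is exceptional over $\PP^2$, as one sees from the pencil of lines through $p$. So the concave function $-\frac{d}{d\lambda}P_\lambda^2$ is non-decreasing on $[0,\sigma]$, and its ratio to $\min\{1,\frac{\tau-\lambda}{\tau-\sigma}\}$ is non-decreasing on $[0,\tau)$. Comparing barycentres gives
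$$
\sE\geqslant\frac{\tau^2+\tau\sigma+\sigma^2}{3(\tau+\sigma)}=\frac{\tau+\sigma}{4}+\frac{(\tau-\sigma)^2}{12(\tau+\sigma)}.
$$
Since $L-x_HH$ is ample, $(\tau-\sigma)/\tau$ has a positive lower bound independent of $v$. We are therefore done whenever
\begin{equation}\label{equation:easy}
\cK^2\cdot\cP\leqslant\tfrac d4(\tau+\sigma).
\end{equation}

At most two of the $p_i$ lie on $\Lambda$. So Lemma~\ref{lemma:plane} gives $\cK^2\cdot\cH\leqslant(d-4)\mu+2e$. If $d\leqslant4$, this is at most $\frac d4(\mu+e)$, and Lemma~\ref{lemma:conic} gives $\cK^2\cdot\mathcal B\leqslant\frac d4\tau_B$. Then \eqref{equation:easy} follows from \eqref{equation:split}.

Now let $d=5$. If the centre of $v$ on $S$ is contained in no $(-1)$-curve, the same lemmas give $\cK^2\cdot\mathcal B\leqslant\tau_B$ and $\cK^2\cdot\cH\leqslant2e$, so \eqref{equation:easy} holds again. For the other cases, note that $T_\ell(B)=2$ if $\ell$ lies in a fibre of $|B|$, and $T_\ell(B)=0$ otherwise. Likewise $T_\ell(H)=3$ if $\ell$ is one of the $E_i$, and $T_\ell(H)=1$ otherwise.

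If $v=\ord_\ell$, then Lemmas~\ref{lemma:conic} and~\ref{lemma:plane} give, with no assumption on $L$,
\begin{equation}\label{equation:line}
\cK^2\cdot\cP\leqslant T_\ell(L).
\end{equation}
This case then follows from the hypothesis.

Suppose that the centre is a point $P\in S$. The bound in Lemma~\ref{lemma:plane} takes the following form.
\begin{itemize}
\item If $P\in E_i$, it is $3v(E_i)+v(\ell')$ when a second $(-1)$-curve $\ell'$ contains $P$, and $3v(E_i)$ otherwise.
\item If $P$ lies on no $E_i$, it is $\mu+e$ when $\Lambda$ gives a $(-1)$-curve, and at most $2e$ otherwise.
\end{itemize}
We also use that $\sE(v)\geqslant v(C_1)\sE(C_1)+v(C_2)\sE(C_2)$ for any two distinct curves $C_1$ and $C_2$. This follows by taking bases of sections compatible with both curves, as in \cite{AZ}.

If $P=\ell\cap\ell'$, all five conics through $P$ are singular. Then \eqref{equation:split} gives
$$
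\cK^2\cdot\cP\leqslant v(\ell)T_\ell(L)+v(\ell')T_{\ell'}(L)\leqslant(5-c)\sE(v).
$$

If $P$ lies on exactly one $(-1)$-curve $\ell$, then two conics $C$ and $C'$ through $P$ are smooth, and
$$
\cK^2\cdot\cP\leqslant v(\ell)T_\ell(L)+(x_C+x_HH\cdot\ell)v(C)+x_{C'}v(C').
$$
If $H\cdot\ell=1$, the class $H-C$ is effective. So in all cases $x_C+x_HH\cdot\ell\leqslant\tau(C)\leqslant3\sE(C)$. Next, $\mathrm{vol}(L-\lambda C')\geqslant L^2-2\lambda L\cdot C'$, and the right-hand side is positive at $\lambda=x_{C'}$. Hence $2\sE(C')\geqslant L^2/(2L\cdot C')>x_{C'}$. For small $c$ we get
$$
\cK^2\cdot\cP\leqslant(5-c)\Big(v(\ell)\sE(\ell)+\max\{v(C)\sE(C),v(C')\sE(C')\}\Big)\leqslant(5-c)\sE(v).\qedhere
$$
\end{proof}

\begin{lemma}\label{lemma:quintic}
Let $d=5$, let $L$ be nef and big, and let $\ell$ be a $(-1)$-curve with $\beta(\ell)\geqslant0$. Then $T_\ell(L)<5\sE(\ell)$.
\end{lemma}

\begin{proof}
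Choose a morphism $S\to\PP^2$ with $E_1=\ell$. The quadratic transformation at $p_2,p_3,p_4$ changes the sign of $g(w)=h-m_2-m_3-m_4$, so we may assume that $g(w)\geqslant0$. Scale so that $w=1$. Put $m=m_2+m_3+m_4$ and $k=-K_S\cdot L=2g(1)+1+m$. Then $T_\ell(L)=3-m$. If the assertion fails, Lemma~\ref{lemma:Zariski} gives
$$
\frac{1-m}{2k}\leqslant\sE(\ell)-\frac12\leqslant\frac{1-2m}{10}.
$$
So $k(1-2m)\geqslant5(1-m)$. Since $k\geqslant1+m$, this forces $m<\frac12$.

On the other hand, $\int(x-\frac12)g\leqslant\frac1{12}$ and $\int g\geqslant\frac12(k-2)$. Hence $\sE(\ell)-\frac12\leqslant\frac1{6(k-2)}$, which gives $k(2-3m)\leqslant6(1-m)$. The two bounds on $k$ imply $5(2-3m)\leqslant6(1-2m)$, which is false for $m<\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:flow}]
By induction on the number of contractions, we may assume that $L+sK_S$ is ample for $0\leqslant s<s_1$, and that $L+s_1K_S$ is the pullback of a divisorially semistable class.

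Take a datum and move it along \eqref{equation:path}. Whenever a valuation ceases to be active, discard it for good. This happens finitely many times, and $\beta_s$, $\sE_s$, $\tau_s$ are continuous in $s$. Formula \eqref{equation:beta} refers only to $Y$, so $\lim_{s\to s_1}\beta_s\geqslant0$.

Put $V=(L+sK_S)^2$. Then $\Phi=3V\sE$, $3V^2\beta=V\Phi'-V'\Phi$ and $V''=2d$. So, wherever \eqref{equation:key} holds, formula \eqref{equation:second} bounds the upper right derivative:
\begin{equation}\label{equation:monotone}
D^+(V^2\beta)\leqslant-2cV(\sE-\lambda_0)\leqslant-cV(\tau-\sE).
\end{equation}
If $d\leqslant4$, this holds on $[0,s_1)$ by Lemmas~\ref{lemma:reduction} and~\ref{lemma:one}, with $c>0$ locally uniform in $s$.

If $d=5$, we first treat a $(-1)$-curve $\ell$. The same computation with \eqref{equation:line} gives $D^+(V^2\beta(\ell))\leqslant2V(T_\ell-5\sE(\ell))$. By Lemma~\ref{lemma:quintic}, the function $V^2\beta(\ell)$ is strictly decreasing near each of its zeros in $[0,s_1]$. It is non-negative at $s_1$, hence on all of $[0,s_1]$. By Lemma~\ref{lemma:quintic} again, Lemma~\ref{lemma:one} applies, and \eqref{equation:monotone} holds for $d=5$ too.

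It follows that every $L+sK_S$ with $0\leqslant s<s_1$ is divisorially semistable. To get stability, fix $s_2\in(0,s_1)$. Below, the positive constants $c_j$ do not depend on the datum. Since $\sE'=\beta$ and $V^2\beta$ is non-increasing, we have $\sE_s\leqslant\sE_0+c_1\beta_0$ on $[0,s_2]$.

Let $\widetilde\tau_s\leqslant\tau_s$ and $\widetilde\sE_s$ be the invariants obtained without discarding any valuation. The first is concave in $s$. The second is non-decreasing by semistability, so $\widetilde\tau_{s_2}\geqslant\widetilde\sE_{s_2}\geqslant\sE_0$. Hence
$$
\tau_s-\sE_s\geqslant\tfrac12(\tau_0-\sE_0)-c_1\beta_0\qquad\text{for } s\leqslant s_2/2.
$$
Integrating \eqref{equation:monotone} gives $\beta_0\geqslant c_2(\tau_0-\sE_0)-c_3\beta_0$. So $L$ is divisorially stable. The remaining assertions follow by applying this to $L-sK_S$, together with the stability of $-K_S$ \cite{Tian}.
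\end{proof}

\section{Balanced classes are semistable}\label{section:wall}

\begin{theorem}\label{theorem:wall}
Let $3\leqslant r\leqslant8$, and let $L$ be ample and reduced. If $\fD(L)=0$ and $L$ is balanced, then $L$ is divisorially semistable.
\end{theorem}

Throughout the proof we scale $L$ so that $\nu=\frac12$. A \emph{profile} consists of the following.
\begin{itemize}
\item The region $\Omega=\{\lambda\leqslant\overline\lambda(x)\}$ below a bounded concave function on $[0,w]$.
\item Functions $u_q\geqslant0$ on $\Omega$, indexed by $q\in E_1$. They are non-decreasing in $\lambda$ and vanish below some $\lambda_0\leqslant\inf\overline\lambda$. Each $\phi_q+u_q$ is convex, and $\rho=g-\sum u_q$ is non-negative.
\end{itemize}
Let $n(x,\lambda)$ be the number of points $q$ with $u_q(x,\lambda)>0$, and put
$$
\cM=\int_0^w\!\!\int_{\lambda_0}^{\overline\lambda(x)}(\rho-2+n)\,d\lambda\,dx-\sum_{x\in\{0,w\}}\int_{\lambda_0}^{\overline\lambda(x)}\rho(x,\lambda)\,d\lambda.
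$$
This does not depend on the choice of $\lambda_0$.

\begin{lemma}\label{lemma:profile}
For every datum on $S$ there is a profile with $\cM\leqslant\frac12L^2\beta$.
\end{lemma}

\begin{proof}
Let $\pi\colon Y\to S$ be the model, and let $E\subset Y$ be the proper transform of $E_1$. Let $\Omega$ be the set of $(x,\lambda)$ for which some $N$ satisfies \eqref{equation:N} and $\ord_EN=x$. Let $N_{x,\lambda}$ be the smallest such divisor. It is convex in $(x,\lambda)$ and non-decreasing in $\lambda$. Define $\phi_q+u_q$ to be the multiplicity at $q$ of $(N_{x,\lambda}-x\pi^*E_1)|_E$. By the proof of Lemma~\ref{lemma:Zariski}, this is a profile.

Fix $\lambda<\tau$, and let $[x_-,x_+]$ be the corresponding slice of $\Omega$. The class $R_x=L-N_{x,\lambda}$ is the positive part of $P_\lambda-(x-x_-)E$, and $R_x\cdot E=\rho$. So $\frac12P_\lambda^2=\int\rho\,dx$. Put $D=D_\lambda\cup E$ and $\kappa(x)=(K_Y+D)\cdot R_x$. Then $(K_Y+D_\lambda)\cdot P_\lambda$ equals $\kappa(x_-)$ if $x_->0$, and $\kappa(0)-\rho(0,\lambda)$ if $x_-=0$. By \eqref{equation:beta}, it is enough to prove two claims:
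\begin{enumerate}
\item[(a)] $\kappa'\leqslant2-n$ almost everywhere;
\item[(b)] $\kappa(x_+)\geqslant0$ if $x_+<w$, and $\kappa(x_+)\geqslant-\rho(w,\lambda)$ if $x_+=w$.
\end{enumerate}

For (a), take a general $x$ and contract the curves orthogonal to $R_x$. We get a normal surface $\overline Y$, on which $E$ and $D$ have images $\overline E$ and $\overline D$. The class $-dR_x/dx$ is the numerical pullback of $\overline E$. By adjunction on the normalization $E$ of $\overline E$,
$$
-\kappa'=(K_{\overline Y}+\overline D)\cdot\overline E=-2+\deg\mathrm{Diff}.
$$
The different is effective, and its coefficient is at least $1$ at each point whose image lies on another component of $\overline D$; see \cite[Chapters~2--4]{Kollar}.

Suppose that $u_q>0$. Let $\Gamma$ be the connected component of $\mathrm{Supp}(N_{x,\lambda}-xE)$ through $q$. If all of $\Gamma$ were contracted, the part of $N_{x,\lambda}-N_{x,\lambda_0}$ supported on $\Gamma$ would be effective and non-negative on every curve of $\Gamma$. It would vanish by negative definiteness, giving $u_q=0$. So $\Gamma$ contains curves that are not contracted. They all belong to $D$, and one of them passes through the image of $q$ in $\overline Y$. This proves (a).

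For (b), suppose that $\kappa(x_+)<0$. The nef class $R_{x_+}$ has square zero and is negative on $K_Y$. By the cone theorem, it is a positive multiple of the fibre $C$ of a $\PP^1$-fibration, and $D\cdot C\leqslant1$. Since $P_\lambda$ is big, $E\cdot C>0$. So $E\cdot C=D\cdot C=1$ and $\kappa(x_+)=-\rho(x_+,\lambda)$. Moreover, $C$ meets no component of $N_{x_+,\lambda}$ other than $E$, so $(L-x_+E)\cdot C=0$. Thus $L-x_+E$ is not big, which forces $x_+=w$.
\end{proof}

Now we pass to the surface $S_0$, on which $L$ is ample by Lemma~\ref{lemma:small}. Let $F_q$ be the fibre through $q\in E_1$. The invariant effective divisors in the class $L$ are
$$
xE_1+(w-x)Z+\sum_qy_qF_q+\sum_{i\geqslant2}(x_i-x)E_i,
$$
where $0\leqslant x\leqslant w$, $y_q\geqslant\phi_q(x)$ and $\sum y_q=m_1+x$. An invariant divisorial valuation $v_i$ is monomial in the components of $E_1+Z+F_q$ for some $q$. On the divisors above, $v_i+t_i$ is an affine function
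$$
\xi_i=a_ix+b_iy_q+c_i,\qquad a_i,b_i\in\QQ,\quad b_i\geqslant0.
$$
Every such function arises in this way. We say that $v_i$ is \emph{central} if $b_i=0$, and that it \emph{lies over} $q$ otherwise.

An invariant datum on $S_0$ has a piecewise linear profile. Namely, $\phi_q+u_q$ is the least $y\geqslant\phi_q$ such that $\xi_i(x,y)\geqslant\lambda$ for all $v_i$ over $q$. The region $\Omega$ is cut out by $\rho\geqslant0$ and by $\lambda\leqslant\xi_i(x)$ for the central $v_i$. For this profile
\begin{equation}\label{equation:equality}
\cM=\tfrac12L^2\beta.
\end{equation}
Indeed, $-K_{S_0}=E_1+Z+2F$, and an invariant curve $G$ over $F_q$ has log discrepancy $\ord_G(E_1+Z+F_q)$. Hence $-(K_Y+D_\lambda)\cdot P_\lambda$ is the sum of the degrees of $P_\lambda$ on those of $E_1$, $Z$ not in $D_\lambda$, plus
$$
2P_\lambda\cdot F-\sum_q\sum_{G\subset D_\lambda}\ord_G(F_q)P_\lambda\cdot G.
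$$
Here $P_\lambda\cdot F$ is the length of the slice of $\Omega$. The number $\ord_G(F_q)P_\lambda\cdot G$ is the horizontal length of the edge of the graph of $\phi_q+u_q$ that corresponds to $G$. So the displayed expression is $\int(2-n)dx$, which proves \eqref{equation:equality}.

\begin{lemma}\label{lemma:approximation}
If some profile has $\cM<0$, then some invariant datum on $S_0$ has $\beta<0$.
\end{lemma}

\begin{proof}
Where $u_q>0$, the supporting planes of $\phi_q+u_q$ have positive slope in $\lambda$. Approximate finitely many of these planes from below by planes with rational slopes. We get functions $u_q'\leqslant u_q$, almost all zero, for which $\iint_\Omega\sum(u_q-u_q')$ is as small as we wish. Next approximate $\overline\lambda$ from above by a minimum of affine functions with rational slopes. This defines an invariant datum. On $\Omega$ the function $n$ has not increased, and the two subtracted integrals have not decreased. The added region has bounded integrand and arbitrarily small area. Now use \eqref{equation:equality}.
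\end{proof}

Given an invariant datum, choose a finite set $Q\subset E_1$ that contains the $q_i$ and all points over which a valuation lies. Put
$$
\Pi_s=\Big\{s\leqslant x\leqslant w-s,\ \ y_q\geqslant\phi_q+s\ (q\in Q),\ \ \sum_{q\in Q}(y_q-\phi_q-s)=g-2s\Big\}.
$$
Represent $-K_{S_0}$ by $E_1+Z+\sum_QF_q-(|Q|-2)F$. Then the points of $\Pi_s$ give effective divisors in the class $L+sK_{S_0}$, on which $v_i+t_i+sA(v_i)$ equals $\xi_i$. By Lemma~\ref{lemma:small}, this class is big for all $s$ slightly larger than $1$.

\begin{lemma}\label{lemma:dominant}
Suppose that all valuations of an invariant datum on $S_0$ are active, and that $t$ is a local minimum of $\beta$. Then, after renumbering, $\xi_1\leqslant\xi_i$ on $\Pi_1$ for every $i$.
\end{lemma}

\begin{proof}
Adding a constant, we may assume that $t_i\gg0$. Choose a smooth equivariant model of $S_0\times\PP^1$ on which the $v_i$ correspond to components $X_i$ of the central fibre, of multiplicities $n_i$. Consider the divisor
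$$
L+sK_{S_0}+\sum n_i\big(t_i+sA(v_i)\big)X_i+\big(\text{a large multiple of the other components}\big).
$$
The model is rational and has a two-dimensional torus action, so it is a Mori dream space \cite{HS}. Hence, on a fixed higher model, the positive part $\cP(s,t)$ of this divisor is semiample, piecewise linear and concave in $(s,t)$. For small $s$ it is the pair of Section~\ref{section:stability}. Put $\cP=\cP(0,t)$.

Fix $s>1$ close to $1$, and let $\mathcal Q=\cP(s,t)$. Say that $i$ \emph{survives} if $X_i$ is not in the negative part at $(s,t)$. At least one index survives. If only the index $1$ does, then raising the other $t_i$ does not change $\mathcal Q$, which means that $\xi_1\leqslant\xi_i$ on $\Pi_s$. Letting $s\to1$ then proves the lemma. So suppose that the indices $1$ and $2$ both survive.

Write $\cP$ as a positive combination of big base point free divisors, each with positive volume on every $X_i$. Apply Zariski's lemma on their general members. A divisor $\cF$ in the central fibre has $\cF^2\cdot\cP\leqslant0$, and equality means that $\cF$ restricts to a multiple of the fibre on each of these surfaces.

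Let $\cF_0$ maximize $\cF^2\cdot\cP$ among such divisors with coefficients $0$ at $X_1$ and $n_2$ at $X_2$. Then $\cF_0^2\cdot\cP<0$, and $\cF_0\cdot\cP$ is orthogonal to every component other than $X_1$ and $X_2$. Changing the sign of $\cF_0$ if necessary, we may assume that $\cF_0\cdot\cP\cdot(2\cK+\cP)\leqslant0$. This number is the same for all canonical $\cK$ on our model.

Let $n_i\eta_i$ be the coefficient of $X_i$ in $\cF_0$. For $0\leqslant s'\ll\epsilon\ll1$ we have
$$
\cP(s',t+\epsilon\eta)=\cP+\epsilon\cF+s'\cK,
$$
with $\cK$ canonical. If $X'$ is a component other than the $X_i$, then $(\cP+\epsilon\cF)^2\cdot X'=0$ for all small $\epsilon$. So $\cF\cdot\cP\cdot X'=\cF^2\cdot X'=0$. It follows that $(\cF-\cF_0)^2\cdot\cP=0$, and then $\cF\cdot\cP=\cF_0\cdot\cP$ as curve classes. By \eqref{equation:derivative}, replacing $t$ by $t+\epsilon\eta$ changes $L^2\beta$ by
$$
\epsilon\,\cF_0\cdot\cP\cdot(2\cK+\cP)+\epsilon^2\cF^2\cdot(\cP+\cK)+O(\epsilon^3).
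$$

By concavity, $\cP+s\cK=\mathcal Q+\mathcal N$, where $\mathcal N$ is effective and contains neither $X_1$ nor $X_2$. Zariski's lemma shows that $\cF^2$ is non-positive on $\mathcal Q$ and on every horizontal divisor. For $i\geqslant3$, the Hodge index theorem on $X_i$ gives $\cF^2\cdot X_i\leqslant0$, because $\cF\cdot\cP\cdot X_i=0$ and $\cP^2\cdot X_i>0$. Hence $\cF^2\cdot(\cP+s\cK)\leqslant0$, and
$$
\cF^2\cdot(\cP+\cK)\leqslant\Big(1-\frac1s\Big)\cF^2\cdot\cP<0.
$$
This contradicts the minimality of $t$.
\end{proof}

The \emph{core} of $\Delta_q$ is the set $\{1\leqslant x\leqslant w-1,\ 1\leqslant y-\phi_q\leqslant g-1\}$. The following estimate is proved in Appendix~\ref{section:appendix}.

\begin{lemma}\label{lemma:polygon}
If $u\geqslant0$ is a continuous convex function on $\Delta_q$ that vanishes on the core, then $\cL_q(u)\leqslant0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{theorem:wall}]
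Suppose that $L$ is not divisorially semistable. By Lemmas~\ref{lemma:profile} and~\ref{lemma:approximation}, some invariant datum on $S_0$ has $\beta<0$. As $t$ varies, the edges of $\overline\lambda$ on which $\rho=0$ have only finitely many possible slopes. These are rational and depend only on the non-central valuations. Add central valuations with these slopes to the datum, and minimize $\beta$ over all $t$. The minimum exists, because we may replace $t_i$ by $\varphi(v_i)$, and these values have bounded differences. The minimum is negative.

At the minimum, $n\leqslant2$ on every edge of $\overline\lambda$ where $\rho=0$. Indeed, on such an edge the convex functions $\phi_q+u_q$ have affine sum, so each is affine. Thus each $u_q$ is concave along the edge, and $n$ is constant in its interior. A central valuation allows us to lower the edge by $\epsilon$. This changes $\cM$ by $(2-n)\epsilon$ times the horizontal length of the edge, up to $O(\epsilon^2)$. So $n\leqslant2$.

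Discard the inactive valuations and apply Lemma~\ref{lemma:dominant}. Let $o\in Q$ be the point over which $v_1$ lies, or any point of $Q$ if $v_1$ is central. For $x$ in the projection of the core of $\Delta_o$, put $\lambda^*(x)=\xi_1(x,\phi_o+g-1)$. Lemma~\ref{lemma:dominant} gives:
\begin{itemize}
\item $\xi_i\geqslant\xi_1$ on the core, if $v_i$ is central or lies over $o$;
\item $\xi_i(x,\phi_q+1)\geqslant\lambda^*(x)$, if $v_i$ lies over $q\neq o$.
\end{itemize}
Thus, for $\lambda\leqslant\lambda^*(x)$, we have $u_o\leqslant g-1$ and $u_q\leqslant1\leqslant g-1$ for $q\neq o$. The bounds on $u_o$ and $u_q$ are strict if $\lambda<\lambda^*(x)$. It follows that $\overline\lambda\geqslant\lambda^*$. Otherwise some edge of $\overline\lambda$ would have $\rho=0$ and $n\geqslant3$.

Now merge the points other than $o$ by setting
$$
\widetilde u=\max_{\varnothing\neq J\subset Q\setminus\{o\}}\Big(\sum_{q\in J}u_q-|J|+1\Big).
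$$
Then $0\leqslant\widetilde u\leqslant\sum_{q\neq o}u_q$, and $\widetilde u+\sum_{q\neq o}\phi_q$ is convex. Taking for $J$ the set of $q\neq o$ with $u_q>0$, we also get
$$
\mathbf 1_{\widetilde u>0}-\widetilde u\leqslant\sum_{q\neq o}\big(\mathbf 1_{u_q>0}-u_q\big).
$$
Let $\psi$ be the concave function on $\Delta_o$ with superlevel sets
$$
\{\psi\geqslant\lambda\}=\big\{(x,y):\ (x,\lambda)\in\Omega,\ u_o\leqslant y-\phi_o\leqslant g-\widetilde u\big\}.
$$
Integrating over $\lambda$ and using the inequalities above gives $\cL_o(\psi)\leqslant\cM<0$.

By construction $\psi\leqslant\xi_1$. On the core $\psi=\xi_1$, because $\overline\lambda\geqslant\lambda^*$ and $\widetilde u\leqslant1$ for $\lambda\leqslant\lambda^*$. By Lemma~\ref{lemma:polygon} and \eqref{equation:Futaki},
$$
\cL_o(\psi)\geqslant\cL_o(\xi_1)=b_1\cL_o(y)\geqslant0.
$$
This contradiction proves the theorem.
\end{proof}

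\section{Locating the boundary}\label{section:proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
(1) By Lemma~\ref{lemma:small}, $g(w)>0$. So the degeneration to $S_0$ is a test configuration, and its Donaldson--Futaki invariant has the sign of $\fD(L)$ by Lemma~\ref{lemma:Zariski}. It is not a product, since $\mathrm{Aut}(S)$ is finite. The statement about metrics follows from \cite{BDL}.

(2) If $m_3>m_4$, then $L_{m_4}$ is divisorially semistable by Lemma~\ref{lemma:toric} and Theorem~\ref{theorem:wall}. So $L$ is divisorially stable by Theorem~\ref{theorem:flow}. If $m_3=m_4$, then for small $s>0$ the class $L+sK_S$ is a limit of classes of the kind just treated. It is divisorially semistable by the continuity of $\beta$, and Theorem~\ref{theorem:flow} applies again.

In all other cases $\fD(L)>0>\fD(L_{m_4})$ by Lemma~\ref{lemma:toric}, so $s_*$ exists.

(3) This follows from Theorems~\ref{theorem:wall} and~\ref{theorem:flow}.

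(4) By \eqref{equation:Futaki}, there is a point $q=q_j$ with $\cL_q(y)<0$ for the class $L_{s_*}$. Consider the rational polyhedral cone of classes with $m_1\geqslant0$, $g(w)\geqslant0$, and $0\leqslant m_i\leqslant w$ for $i\geqslant2$. These classes are nef by the proof of Lemma~\ref{lemma:Zariski}. They include $L_s$ for $s$ near $s_*$, by Lemma~\ref{lemma:small}.

Take local coordinates at $q$ that define $E_1$ and $L_{1j}$. For an integral class in the cone, the lexicographically leading exponents of its sections lie in $\Delta_q$. By Riemann--Roch and Pick's formula, every lattice point of $\Delta_q$ occurs. The resulting semigroup, taken over the whole cone, is finitely generated. Choose sections realizing its generators.

For $a\gg0$, the monomial valuation with weights $(a,1)$ selects the same leading terms of these sections. So, for every rational $s$ near $s_*$, it defines a test configuration for $L_s$ whose central fibre is the toric surface with polygon $\Delta_q$. Its Donaldson--Futaki invariant is a positive multiple of $\cL_q(ax+y)$ \cite{Do1}. This number is negative at $s_*$, hence for all nearby $s$.
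\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:sharp}]
The equality $m_2=m_3$ persists along $L_s$. So the equivalences follow from Theorem~\ref{theorem:main} and Lemma~\ref{lemma:balanced}. For $L=-K_S+a(E_2+\cdots+E_r)$, put $n=r-1$ and $m=1-a$. Then
$$
\fD(L)=-16+20nm-18nm^2+8nm^3-n^2m^4.
$$
As a polynomial in $a$, this is the quartic whose unique positive root defines $\gamma_d$ in \cite[Lemma~A.1]{CM2}. It is positive for $0\leqslant a<\gamma_d$ and negative for $a>\gamma_d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:large-b}]
Put $\alpha_i=m_i/w$ and $\omega(\alpha)=\frac32\alpha(1-\alpha)+\alpha^3$. The function $\omega$ is increasing, and $\omega(\alpha)+\omega(1-\alpha)=1$. As $m_1\to\infty$ with $w,m_2,\ldots,m_r$ fixed, we have, locally uniformly,
$$
\frac{3\Theta(w)}{w^2}\longrightarrow\sum_{i\geqslant2}\omega(\alpha_i)-1,\qquad\frac{\Theta(x_i)}{m_1w}\longrightarrow\alpha_i(1-\alpha_i).
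$$
Since $8\omega(\frac{1-a}2)=4-3a-a^3$, the first limit is positive exactly when the stated inequality holds, and negative when the opposite one does.

By Theorem~\ref{theorem:main}, it remains to show that $L_{s_*}$ is balanced for $b\gg0$ when $h>m_1+m_2+m_3$. Along $L_s$, the number $w-m_2-m_3$ is a positive constant independent of $b$. If the claim fails, pass to a sequence $b\to\infty$ along which $s_*$ converges. The limiting numbers $\alpha_i$ for $L_{s_*}$ satisfy $\sum\omega(\alpha_i)=1$, and $\alpha_i<1-\alpha_j$ for $i\neq j$. So $\sum_{i\neq j}\omega(\alpha_i)=\omega(1-\alpha_j)$. The ratio $\alpha(1-\alpha)/\omega(\alpha)$ is strictly decreasing on $(0,1]$. Therefore
$$
\sum_{i\neq j}\alpha_i(1-\alpha_i)>\alpha_j(1-\alpha_j)\qquad\text{for every } j\geqslant2.
$$
By the second limit, \eqref{equation:balanced} holds for large $b$ in the sequence. This is a contradiction.
\end{proof}

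\appendix
\section{Elementary computations}\label{section:appendix}

\begin{proof}[Proof of Lemma~\ref{lemma:small}]
Put $N=\nu w$, $z_i=\nu m_i$ and $\theta=\frac{2m_1}{h+2m_1}\in(0,\frac23)$. Sums run over $i\geqslant2$. The inequality $\fD(L)\leqslant0$ and the identity $\nu L^2=-K_S\cdot L$ become
\begin{align*}
N-3(1-\theta)&\geqslant\big(1-\tfrac32\theta\big)N^{-2}\sum z_i^3,\\
\sum(z_i-z_i^2)&=N\theta-\nu(h+m_1)\big(N-3(1-\theta)\big).
\end{align*}
In particular, $N>1$. Note that $\nu(h+m_1)(1-\frac32\theta)=N(1-\frac\theta2)$. Combining the two lines directly, or after writing $N\theta=3\theta(1-\theta)+\theta(N-3(1-\theta))$, we get
\begin{gather}
\sum\Big(z_i-z_i^2+\frac{1-\theta/2}{N}z_i^3\Big)\leqslant N\theta,\label{equation:A1}\\
\sum\Big(z_i-z_i^2+\Big(\frac{1-\theta/2}{N}-\frac{\theta(1-3\theta/2)}{N^2}\Big)z_i^3\Big)\leqslant3\theta(1-\theta).\label{equation:A2}
\end{gather}

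Suppose that $3m_1\leqslant h$, that is, $\theta\leqslant\frac25$. Then $3L^2+hK_S\cdot L=\sum_{i=1}^rm_i(h-3m_i)\geqslant0$. So $N\leqslant3w/h=3(1-\frac32\theta)/(1-\theta)$. This gives $N\leqslant3(1-\frac\theta2)$ and $N\theta\leqslant\frac45$.

Suppose that $3m_1\geqslant h$. Then
$$
2L^2+wK_S\cdot L=w(2m_1-w)+\sum m_i(w-2m_i)\geqslant0.
$$
Indeed, only the term with $i=2$ can be negative, and the first term outweighs it. So $N\leqslant2$. The coefficient of $z_i^3$ in \eqref{equation:A2} decreases with $N$ for $N\geqslant1$, and at $N=2$ it equals $\frac13+\frac38(\theta-\frac23)^2$.

In the first case by \eqref{equation:A1}, and in the second by \eqref{equation:A2}, we get $\sum(z_i-z_i^2+\frac13z_i^3)\leqslant\frac45$. Now put $\nu=\frac12$. Then $w>2$ and $\sum\chi(m_i)\leqslant\frac85$, where $\chi(m)=m-\frac{m^2}2+\frac{m^3}{12}$.

The inequality $\Theta(w)\leqslant0$ gives $6h\leqslant w(h+2m_1)\leqslant\frac98h^2$, so $h\geqslant\frac{16}3$. Since $g\leqslant h-m_2$, it also gives
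$$
wh\leqslant\int_0^w(w-x)g\,dx\leqslant\tfrac12w^2(h-m_2).
$$
As $w\leqslant h-m_2$, we obtain $(h-m_2)^2\geqslant2h\geqslant\frac{32}3>(\frac{13}4)^2$.

The function $\chi$ is increasing, and $\chi(m)\geqslant\frac7{12}\min\{m,1\}$. So $\sum\min\{m_i,1\}<3$, and at most two of $m_2,\ldots,m_r$ are at least $1$. Thus $g(w-1)$ is one of $h-1$, $h-m_2$ and $h+1-m_2-m_3$. Each exceeds $2$, since $m_2+m_3\leqslant\frac23h$. Finally, $g(w)=g(w-1)+1-\sum\min\{m_i,1\}>g(w-1)-2$.
\end{proof}

\begin{lemma}\label{lemma:interval}
Let $u\geqslant0$ be continuous and convex on $[0,l]$. If $l\leqslant2$, then $\int_0^lu\leqslant u(0)+u(l)$. If $0\leqslant b\leqslant\frac23$ and $l\geqslant2+3b$, then
$$
\int_0^lu\leqslant u(0)+u(l)+2\int_1^{l-1-b}u.
$$
\end{lemma}

\begin{proof}
The first assertion is clear. For the second, it is enough to test $u(y)=(z-y)_+$ with $0\leqslant z\leqslant l$, and the reflections of these functions. So we need
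$$
z+(z-a)_+^2-(z-l+a')_+^2-\tfrac12z^2\geqslant0\qquad\text{for }\{a,a'\}=\{1,1+b\}.
$$
Let $z\leqslant l-a'$. The inequality is clear if $z\leqslant2$. If $z\geqslant2$, it holds because $z+(z-a)^2-\frac12z^2$ has negative discriminant for $1\leqslant a\leqslant\frac53$.

On $[l-a',l]$ the left-hand side is concave, so it remains to check $z=l$. That value increases with $l$. For $l=2+3b$ it equals $b-\frac12b^2$ or $b+\frac72b^2$, and both are non-negative.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:polygon}]
We must show that $\int_{\Delta_q}u\leqslant\int_{\partial\Delta_q}u$. We apply Lemma~\ref{lemma:interval} to vertical slices. If $g(x)\leqslant2$, or if $1\leqslant x\leqslant w-1$, the integral over the slice is at most the sum of the two end values. So only the strips $x\geqslant w-1$ and $x\leqslant1$ need attention.

\emph{The strip $x\geqslant w-1$.} Put $z=w-x$. Let $J_0$ be the right side of $\Delta_q$, let $J_1$ be the right side of the core, and put $J_z=(1-z)J_0+zJ_1$. By Lemma~\ref{lemma:small}, $J_1$ is shorter than $J_0$. Since $u=0$ on $J_1$, convexity gives $\int_{J_z}u\leqslant(1-z)\int_{J_0}u$. Hence
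$$
2\int_0^1\!\!\int_{J_z}u\,dy\,dz\leqslant\int_{J_0}u.
$$
It is therefore enough to bound the integral over each slice by its two end values plus $2\int_{J_z}u$.

Put $\Sigma=\sum m_i$ and $T=\sum\min\{m_i,z\}$, where both sums run over the indices $i\geqslant2$ with $m_i<1$. For such an index, the function $\phi_{q_i}$ lies below its chord over the strip by at most $(1-z)\min\{m_i,z\}$. The other $\phi_{q_i}$ are affine on the strip. So the gap between $J_z$ and the bottom of the slice is at most $z+(1-z)z\leqslant1$. The gap at the top is at most $1+b$, where
$$
b=(1-z)(T-1)_+.
$$
By Lemma~\ref{lemma:interval}, it remains to prove that $b\leqslant\frac23$ and $g\geqslant2+3b$ whenever $T>1$.

Let $j\leqslant2$ be the number of indices $i\geqslant2$ with $m_i\geqslant1$, and put $R=\frac85-\frac{7j}{12}$. Lemma~\ref{lemma:small} gives $\Sigma\leqslant\frac{12}7R$ and $T\leqslant R/(1-\frac z2)$.

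If $j=2$, then $T\leqslant\Sigma<1$, and there is nothing to prove.

If $j=1$, then $\Sigma<\frac74$ and $b\leqslant(1-z)(\frac1{60}+\frac z2)/(1-\frac z2)\leqslant\frac14$. Hence
$$
g=h-m_2-\Sigma+T\geqslant\tfrac52+b\geqslant2+3b.
$$

If $j=0$, then $T-1\leqslant(\frac35+\frac z2)/(1-\frac z2)$, which gives $b\leqslant\frac23$. Moreover, $g=h-z-\Sigma+T\geqslant\frac52-z+T$. This is at least $2+3b$, because
$$
(2-3z)(T-1)\leqslant(1-z)\big(\tfrac65+z\big)\leqslant\tfrac32-z.
$$

\emph{The strip $x\leqslant1$.} If $g(1)\leqslant2$, then $g\leqslant2$ on $[0,1]$, since $g$ is concave and $g(w-1)>2$. Otherwise we argue as above with the left sides of $\Delta_q$ and of the core. Their lengths satisfy $g(1)-2<g(0)$. Since $x_3\geqslant w/2>1$, at most one function $\phi_{q_i}$ has a corner in this strip. So both gaps are at most $1$, and Lemma~\ref{lemma:interval} applies with $b=0$.
\end{proof}

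\end{document}
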